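\documentclass{elsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^2}
\newcommand{\p}{\varphi}
\newcommand{\s}{\psi}
\newcommand{\pers}{\mathrm{pers}}
\newcommand{\rsfp}{{\ell^*_{(\M,\varphi)}}}
\newcommand{\rsfs}{{\ell^*_{(\M,\psi)}}}
\newcommand{\rsfn}{{\ell^*_{(\N,\psi)}}}

\begin{document}
\begin{frontmatter}

\title{Stability and optimality of the matching distance by counting
cornerpoints in two ways}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of d'Amico, Frosini and Landi says that the matching distance
between reduced size functions is a lower bound for the natural
pseudo-distance, and that no better bound can be read from reduced size
functions. We give a short, self-contained proof under the original
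hypotheses: arbitrary continuous functions on compact, connected, locally
connected Hausdorff spaces. On a finite sample of the space, the cornerpoints
are listed by two explicit formulas. One shows that changing the levels at
which points become connected moves cornerpoints only vertically. The other
shows that changing the values at the points moves them only horizontally.
Stability follows by composing the two moves, with no interpolation, linear
algebra or matching theorem. Optimality follows from an explicit pair of
functions on the $2$-sphere.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In Size Theory a shape is modeled by a {\em size pair} $(\M,\p)$. Here $\M$ is
a non-empty, compact, connected and locally connected Hausdorff space, and the
{\em measuring function} $\p:\M\to\br$ is continuous. Two size pairs on
homeomorphic spaces are compared through the {\em natural pseudo-distance}
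$$d_{nat}\big((\M,\p),(\N,\s)\big):=\inf_h\|\p-\s\circ h\|_\infty,$$
the infimum being taken over all homeomorphisms $h:\M\to\N$. This number is
hard to compute, so one looks for lower bounds.

D'Amico, Frosini and Landi \cite{DFL} attach to each size pair its {\em reduced
size function} $\rsfp$. This function is encoded by a multiset of {\em
cornerpoints}, nowadays also called the persistence diagram in degree $0$. Two
such multisets are compared by the {\em matching distance} $d_{match}$, also
called the bottleneck distance. The main result of \cite{DFL} has two parts.
\begin{enumerate}
\item[(A)] The matching distance is stable:
$d_{match}(\rsfp,\rsfs)\le\|\p-\s\|_\infty$. Hence it is a lower bound for
$d_{nat}$.
\item[(B)] Any two reduced size functions come from two size pairs on the
$2$-sphere for which this bound is an equality. Hence no lower bound depending
only on reduced size functions is better.
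\end{enumerate}
The purpose of this paper is to prove both parts more simply. As in \cite{DFL},
the spaces need not be triangulable or metrizable, and there may be infinitely
many cornerpoints.

Earlier proofs of stability are of two kinds. Those of the first kind deform
one function into the other and follow the diagram during the deformation. This
is the method of \cite{CEH} and \cite{DFL}, and of the recent exposition
\cite{FFQT}; an algebraic version is in \cite{CSGO}. Its most elementary form,
for finite complexes, is due to Skraba and Turner \cite{ST} (see also
\cite{CEM}). Proofs of the second kind work with persistence modules decomposed
into intervals. They obtain a matching from the structure of submodules and
quotients \cite{BL}, from a rank estimate and Hall's theorem \cite{Bj}, or from
column reduction \cite{Moy}. As for (B), analogous realization theorems, in
which the space is built to fit the diagrams, are proved in \cite{Les} and
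\cite{BBF}.

Our proof of (A) separates two roles of the measuring function: it gives a
value to each point, and it gives to each pair of points the level at which
they become connected. On a finite set we let these two data vary
independently. The cornerpoints can then be indexed by the points, in an order
that depends only on the first datum. They can also be indexed by the mergers
of classes, which depend only on the second. If the data are changed one at a
time, one of the two indexings is unaffected at each step, and it provides the
matching. Finite sets are enough, because a suitable finite sample reproduces
{\em exactly} the cornerpoints outside any given strip along the diagonal.

Both indexings are forms of the well-known elder rule (see \cite{Curry}). The
first is used by Cai, Kim, M\'emoli and Wang \cite{CKMW} for finite metric
spaces carrying an independent function. The second is used by Kanari et al.\
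\cite{Kanari} to define barcodes of trees and to study their stability. The
idea of passing through an intermediate diagram, so that one coordinate moves
at a time, is found in the induced matchings of Bauer and Lesnick \cite{BL},
the closest precedent of our argument. Matrices of merging levels are standard
for labeled merge trees \cite{GMOTWW}, and continuous functions are studied
through finite trees in \cite{Perez}. What we believe to be new is that the two
indexings, used in succession, already prove stability. For (B) we keep from
\cite{DFL} the idea of digging one pit for each cornerpoint, but we dig where
both functions are constant, which removes the case analysis.

Section~2 introduces reduced size functions and their finite models, and
Section~3 recalls the matching distance. Part (A) is proved in Sections~4
and~5 (Th.~\ref{stab} and Th.~\ref{bound}), and part (B) in Sections~6 and~7
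(Lemma~\ref{sphere} and Th.~\ref{best}). Section~7 also compares the proof with
earlier ones, and Section~8 concludes. From \cite{DFL} the proofs use only
definitions.

\section{Reduced size functions and their finite models}

In this section we recall the definition of cornerpoints and show how to
compute them from finite sets.

We write $\M\langle\p\le y\rangle:=\{P\in\M:\p(P)\le y\}$. The diagonal of
$\br^2$ is denoted by $\Delta$, and $\Delta^+:=\{(x,y)\in\br^2:x<y\}$. Points of
$\br\times(\br\cup\{\infty\})$ are compared in the $\max$-norm $\|\cdot\|$,
with $\infty-\infty=0$. The {\em persistence} of $p=(x,y)$ is $\pers(p):=y-x$.
Thus, moving a point by at most $\epsilon$ changes its persistence by at most
$2\epsilon$. Copies of a point in a multiset are treated as distinct elements.

For a function $F$ of two real variables and $\eta>0$, we set
\begin{eqnarray*}
[F]_{(x,y),\eta}&:=&F(x+\eta,y-\eta)-F(x-\eta,y-\eta)\\
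&&{}-F(x+\eta,y+\eta)+F(x-\eta,y+\eta),\\
{[F]}_{(x,\infty),\eta}&:=&F(x+\eta,1/\eta)-F(x-\eta,1/\eta).
\end{eqnarray*}

\begin{defn}{\rm (Reduced size function, cornerpoints \cite{DFL})}
For $(x,y)\in\Delta^+$, let $\rsfp(x,y)$ be the number of connected components
of $\M\langle\p\le y\rangle$ that meet $\M\langle\p\le x\rangle$. The {\em
multiplicity} $\mu(p)$ of a point $p=(x,y)$ with $x<y\le\infty$ is the minimum
of $[\rsfp]_{p,\eta}$ over those $\eta>0$ for which all the arguments lie in
$\Delta^+$. If $\mu(p)>0$, then $p$ is a {\em cornerpoint}. It is {\em proper}
if $y<\infty$, and {\em at infinity} otherwise.
\end{defn}

The finiteness of $\rsfp$ will be seen in the proof of Lemma~\ref{sample}. We
denote by $C(\ell^*)$ the multiset of all the cornerpoints of $\ell^*$, each
repeated according to its multiplicity.

For a multiset $D$ in $\br\times(\br\cup\{\infty\})$ and $(x,y)\in\br^2$, let
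$$N_D(x,y):=\#\{(s,t)\in D: s\le x,\ t>y\}.$$

\begin{rem}\label{box}{\em
If $D$ is finite, then $[N_D]_{p,\eta}$ counts the points of $D$ in
$(x-\eta,x+\eta]\times(y-\eta,y+\eta]$ when $p=(x,y)\in\br^2$, and in
$(x-\eta,x+\eta]\times(1/\eta,\infty]$ when $p=(x,\infty)$. So it is
non-decreasing in $\eta$, and for small $\eta$ it is the number of copies of
$p$ in $D$. In particular, $N_D$ determines $D$.}
\end{rem}

\begin{defn}{\rm (Finite model)}
A {\em model} on a finite non-empty set $X$ is a pair of functions
$f:X\to\br$ and $u:X\times X\to\br$ such that, for every $y\in\br$,
$$P\sim_y Q\quad\Longleftrightarrow\quad P=Q\ \mbox{ or }\ u(P,Q)\le y$$
defines an equivalence relation. For $(x,y)\in\br^2$, let $L_{f,u}(x,y)$ be the
number of classes of $\sim_y$ containing a point where $f\le x$.
\end{defn}

No relation between $f$ and $u$ is required, and $L_{f,u}$ is defined on the
whole plane. Accordingly, the multiset in the next lemma may have points on or
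below $\Delta$. This freedom will let us change $f$ and $u$ separately.

\begin{lem}{\rm (Two countings)}\label{two}
Let $(f,u)$ be a model on a set $X$ with $n+1$ points. There is a unique finite
multiset $D=D(f,u)$ with $N_D=L_{f,u}$. It consists of the point
$(\min f,\infty)$ and of $n$ further points, which can be listed in either of
the following ways.

{\rm (a)} Number the points of $X$ so that $f(P_0)\le\cdots\le f(P_n)$. The
list is
$$\Big(f(P_i),\ \min_{j<i}u(P_i,P_j)\Big),\qquad i=1,\ldots,n.$$

{\rm (b)} As $y$ increases, the partition given by $\sim_y$ passes from
singletons to $\{X\}$. Split this process into $n$ mergers of two blocks, the
$k$-th of which joins $A_k$ and $A'_k$ at level $t_k$, with
$t_1\le\cdots\le t_n$. Thus the classes of $\sim_y$ are the blocks present
after the mergers with $t_k\le y$. The list is
$$\Big(\max\big\{\min_{A_k}f,\ \min_{A'_k}f\big\},\ t_k\Big),
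\qquad k=1,\ldots,n.$$
\end{lem}

\begin{pf}
Uniqueness follows from Rem.~\ref{box}. We fix $(x,y)\in\br^2$ and check that
$N_D(x,y)=L_{f,u}(x,y)$ for each list. Call a subset of $X$ {\em marked} if it
contains a point where $f\le x$.

(a) Count the marked classes of $\sim_y$ by their first elements. The point
$P_i$ is the first of its class exactly when $\min_{j<i}u(P_i,P_j)>y$, the
minimum being $\infty$ for $i=0$. In that case the class is marked exactly when
$f(P_i)\le x$.

(b) Start from the classes of $\sim_y$ and perform the remaining mergers, those
with $t_k>y$. The number of marked blocks is initially $L_{f,u}(x,y)$. It drops
by one when $A_k$ and $A'_k$ are both marked, that is, when
$\max\{\min_{A_k}f,\min_{A'_k}f\}\le x$, and otherwise it does not change. At
the end it is $1$ if $\min f\le x$, and $0$ if not.
\qed\end{pf}

A size pair $(\M,\p)$ induces a model on each of its non-empty finite subsets.
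For $P,Q\in\M$, set
$$u_\p(P,Q):=\min\{y: P\mbox{ and }Q\mbox{ lie in one component of }
\M\langle\p\le y\rangle\}.$$
To see that the minimum exists, note that the infimum $\bar y$ lies in
$[\min\p,\max\p]$, because $\M$ is connected. The components of $P$ in the sets
$\M\langle\p\le\bar y+1/n\rangle$ all contain $Q$. They form a decreasing
sequence of compact connected Hausdorff spaces, and the intersection of such a
sequence is connected \cite[Th.~28.2]{Wil}. This intersection contains $P$ and
$Q$ and lies in $\M\langle\p\le\bar y\rangle$.

Hence $u_\p(P,Q)\le y$ if and only if $P$ and $Q$ lie in one component of
$\M\langle\p\le y\rangle$. So the restrictions of $\p$ and $u_\p$ to a finite
non-empty set $X\subseteq\M$ form a model. We denote its multiset by $D_X(\p)$.

\begin{lem}{\rm (Exact sampling)}\label{sample}
Let $(\M,\p)$ be a size pair and let $\delta>0$. There is a finite non-empty
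set $X_0\subseteq\M$ such that, for every finite $X$ with
$X_0\subseteq X\subseteq\M$, the multisets $C(\rsfp)$ and $D_X(\p)$ have the
same points of persistence greater than $\delta$, with the same multiplicities.
\end{lem}

\begin{pf}
By local connectedness and compactness, $\M$ is covered by finitely many
non-empty connected sets on each of which $\p$ varies by at most $\delta$.
Their closures $K_1,\ldots,K_r$ have the same properties and are compact. Let
$Q_j$ be a minimum point of $\p$ on $K_j$, and let $X_0:=\{Q_1,\ldots,Q_r\}$.

Suppose $y\ge x+\delta$. If $\p(P)\le x$ and $P\in K_j$, then $\p(Q_j)\le x$
and $K_j\subseteq\M\langle\p\le y\rangle$. So every component counted by
$\rsfp(x,y)$ contains a point of $X$ where $\p\le x$. Two such points lie in
the same component exactly when they are related by $\sim_y$. Therefore
\begin{equation}\label{exact}
\rsfp(x,y)=N_{D_X(\p)}(x,y)\qquad\mbox{whenever }y\ge x+\delta.
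\end{equation}

An identity of this kind holds for every $\delta>0$. Thus, on any finite subset
of $\Delta^+$, the function $\rsfp$ agrees with $N_D$ for some finite $D$. It
follows that $\rsfp$ is finite and, by Rem.~\ref{box}, that $[\rsfp]_{p,\eta}$
is a non-negative integer which is non-decreasing in $\eta$. Hence $\mu(p)$ is
its value for all small $\eta$. If $\pers(p)>\delta$ and $\eta$ is small, then
(\ref{exact}) applies to all the arguments, and this value is the number of
copies of $p$ in $D_X(\p)$.
\qed\end{pf}

The basic facts about cornerpoints (cf.\ \cite{FL}, \cite{DFL}) are now
immediate.

\begin{cor}{\rm (Representation by cornerpoints)}\label{repr}
Let $C=C(\rsfp)$.

{\rm i)} For each $\delta>0$, only finitely many elements of $C$ have
persistence greater than $\delta$. In particular, $C$ is countable.

{\rm ii)} The only element of $C$ at infinity is $(\min\p,\infty)$. Every other
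element $(x,y)$ satisfies $\min\p\le x<y\le\max\p$.

{\rm iii)} $\rsfp=N_C$ on $\Delta^+$.
\end{cor}

\begin{pf}
Statements i) and ii) follow from Lemma~\ref{sample} and Lemma~\ref{two}(a),
taking $X$ to contain a minimum point of $\p$. For iii), use (\ref{exact}) and
Lemma~\ref{sample} with $\delta=y-x$: a point $(s,t)$ with $s\le x$ and $t>y$
has persistence greater than $\delta$.
\qed\end{pf}

\section{Matching distance}

We use the description of the matching distance by partial bijections, as is
now customary.

\begin{defn}{\rm (Matching distance)}
Let $\ell^*_1$ and $\ell^*_2$ be reduced size functions and let $\epsilon\ge0$.
An {\em $\epsilon$-matching} is a bijection between a part of $C(\ell^*_1)$ and
a part of $C(\ell^*_2)$ such that paired points $p,q$ satisfy
$\|p-q\|\le\epsilon$, and every unpaired point of either multiset has
persistence at most $2\epsilon$. The number $d_{match}(\ell^*_1,\ell^*_2)$ is
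the infimum of those $\epsilon$ for which an $\epsilon$-matching exists.
\end{defn}

The two cornerpoints at infinity are necessarily paired with each other, and
$d_{match}$ is finite by Cor.~\ref{repr}~ii).

\begin{rem}{\em
This is the number defined in \cite{DFL}. There the two multisets are completed
with countably infinitely many points of $\Delta$ to sequences $(a_i)$ and
$(b_i)$. One then takes $\inf_\sigma\sup_i d(a_i,b_{\sigma(i)})$ over all
bijections $\sigma:\bn\to\bn$, where
$$d(p,q):=\min\big\{\|p-q\|,\ \max\{\pers(p),\pers(q)\}/2\big\}.$$
Given $\sigma$ of cost at most $\epsilon$, keep the pairs of cornerpoints with
$\|p-q\|\le\epsilon$. Any other cornerpoint has persistence at most
$2\epsilon$, either because of the second term in $d$ or because it is within
$\epsilon$ of $\Delta$. So we have an $\epsilon$-matching. Conversely, given an
$\epsilon$-matching, assign the unpaired cornerpoints to distinct diagonal
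terms of the other sequence, leaving infinitely many diagonal terms unused on
each side. Pairing the unused terms with each other gives a bijection of cost
at most $\epsilon$.}
\end{rem}

\section{Stability of the matching distance}

We first compare two models $(f,u)$ and $(g,v)$ by way of the mixed model
$(f,v)$. Then we apply the result to a sample that is good for both measuring
functions.

\begin{prop}{\rm (Two moves)}\label{moves}
Let $(f,u)$ and $(g,v)$ be models on the same set, with $|f-g|\le\epsilon$ and
$|u-v|\le\epsilon$ everywhere. Then there is a bijection $D(f,u)\to D(g,v)$
moving each point by at most $\epsilon$.
\end{prop}

\begin{pf}
Recall that a minimum or a maximum changes by at most $\epsilon$ when each of
its arguments does.

List $D(f,u)$ and $D(f,v)$ by Lemma~\ref{two}(a), using the same numbering,
chosen from $f$. Corresponding points have equal abscissas, and their ordinates
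differ by at most $\epsilon$.

List $D(f,v)$ and $D(g,v)$ by Lemma~\ref{two}(b), using the same mergers,
chosen from $v$. Corresponding points, including those at infinity, have equal
ordinates, and their abscissas differ by at most $\epsilon$.

The composition of these two bijections changes each coordinate by at most
$\epsilon$.
\qed\end{pf}

As an example with $\epsilon=1$, let $f$ take the values $0,1,5$ and let $g$
take the values $1,0,4$ at three points $P,Q,R$. Let $u(Q,R)=v(P,Q)=8$, and let
$u$ and $v$ equal $9$ on the other unordered pairs of distinct points. The
point $(0,\infty)$ stays fixed, while the others move as follows:
$$(1,9)\mapsto(1,8)\mapsto(1,8),\qquad (5,8)\mapsto(5,9)\mapsto(4,9).$$
Neither indexing would work alone. The point $Q$ yields $(1,9)$ in $D(f,u)$ but
$(0,\infty)$ in $D(g,v)$, and the first merger yields $(5,8)$ in $D(f,u)$ but
$(1,8)$ in $D(g,v)$.

\begin{thm}{\rm (Stability)}\label{stab}
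If $(\M,\p)$ and $(\M,\s)$ are size pairs with $\|\p-\s\|_\infty\le\epsilon$,
then $d_{match}(\rsfp,\rsfs)\le\epsilon$.
\end{thm}

\begin{pf}
We have $\M\langle\p\le y\rangle\subseteq\M\langle\s\le y+\epsilon\rangle$ for
every $y$, and the same with $\p$ and $\s$ exchanged. Hence
$|u_\p-u_\s|\le\epsilon$.

Fix $\delta>0$, and let $X$ be the union of the two finite sets given by
Lemma~\ref{sample} for $\p$ and for $\s$. By Prop.~\ref{moves}, there is a
bijection $D_X(\p)\to D_X(\s)$ moving points by at most $\epsilon$. Keep the
pairs in which both points have persistence greater than $\delta$. By
Lemma~\ref{sample}, they form a partial bijection between $C(\rsfp)$ and
$C(\rsfs)$. A cornerpoint of persistence greater than $2\epsilon+\delta$
belongs to the corresponding sampled multiset, and its partner has persistence
greater than $\delta$, so its pair is kept. We have thus obtained an
$(\epsilon+\delta/2)$-matching, and $\delta$ is arbitrary.
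\qed\end{pf}

\section{Optimal matchings and the lower bound for the natural pseudo-distance}

Before deducing the lower bound, we show that the infimum defining $d_{match}$
is attained. This is needed only to obtain an exact equality in the next
section. The proof is a standard compactness argument (cf.\ \cite{CSGO}).

\begin{prop}{\rm (Optimal matching)}\label{opt}
If $\epsilon=d_{match}(\ell^*_1,\ell^*_2)$, then there is an
$\epsilon$-matching between $\ell^*_1$ and $\ell^*_2$.
\end{prop}

\begin{pf}
For each $n\ge1$ take an $(\epsilon+1/n)$-matching $R_n$, viewed as a subset of
the countable set $C(\ell^*_1)\times C(\ell^*_2)$. Pass to a subsequence along
which each pair is either eventually in $R_n$ or eventually outside $R_n$. The
pairs of the first kind form a partial bijection $R$ moving points by at most
$\epsilon$.

Let $p$ be a cornerpoint of either function with $\pers(p)>2\epsilon$, and
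choose $\delta>0$ with $\pers(p)>2\epsilon+\delta$. For large $n$, $R_n$ pairs
$p$ with a cornerpoint of persistence greater than $\delta$. There are finitely
many of these, so one of them occurs infinitely often along the subsequence.
Hence $p$ is paired in $R$.
\qed\end{pf}

In particular, $d_{match}(\ell^*_1,\ell^*_2)=0$ forces
$C(\ell^*_1)=C(\ell^*_2)$, and so $\ell^*_1=\ell^*_2$ by Cor.~\ref{repr}~iii).
Since an $\epsilon$-matching and an $\epsilon'$-matching compose to an
$(\epsilon+\epsilon')$-matching, $d_{match}$ is indeed a distance.

\begin{thm}{\rm (Lower bound)}\label{bound}
For any size pairs $(\M,\p)$ and $(\N,\s)$ on homeomorphic spaces,
$$d_{match}(\rsfp,\rsfn)\le d_{nat}\big((\M,\p),(\N,\s)\big).$$
\end{thm}

\begin{pf}
For every homeomorphism $h:\M\to\N$ we have $\rsfn=\ell^*_{(\M,\s\circ h)}$.
Apply Th.~\ref{stab} to $\p$ and $\s\circ h$, and take the infimum over $h$.
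\qed\end{pf}

\section{Construction of size pairs attaining the bound}

We now realize two given reduced size functions on the sphere
$\sph=\br^2\cup\{\infty\}$. The plan is to begin with two functions whose lower
level sets are connected. For each pair of matched points $(x,y)$ and $(x',y')$
we arrange a common plateau, on which the functions equal $y$ and $y'$. The two
coordinates of the plane let us prescribe these two heights independently. In
the plateau we then dig a conical pit, down to $x$ for the first function and
down to $x'$ for the second.

\begin{lem}{\rm (Realization)}\label{sphere}
For any reduced size functions $\ell^*_1$ and $\ell^*_2$ there are continuous
functions $\p,\s:\sph\to\br$ such that $\ell^*_{(\sph,\p)}=\ell^*_1$,
$\ell^*_{(\sph,\s)}=\ell^*_2$ and
$$d_{match}(\ell^*_1,\ell^*_2)=d_{nat}\big((\sph,\p),(\sph,\s)\big)
=\|\p-\s\|_\infty.$$
\end{lem}

\begin{pf}
Let $\epsilon:=d_{match}(\ell^*_1,\ell^*_2)$ and take an $\epsilon$-matching
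(Prop.~\ref{opt}). It pairs the cornerpoints at infinity $(m,\infty)$ and
$(m',\infty)$, so $|m-m'|\le\epsilon$. Give each unpaired cornerpoint $(x,y)$,
of either function, the partner $(x+\epsilon,x+\epsilon)\in\Delta$. This
partner is within $\epsilon$ of $(x,y)$, and $x+\epsilon\ge\max\{m,m'\}$. We
obtain a finite or infinite sequence of pairs of points $(x_i,y_i)$,
$(x'_i,y'_i)$ of $\br^2$, $i=1,2,\ldots$, with
$$m\le x_i\le y_i,\quad m'\le x'_i\le y'_i,\quad
|x_i-x'_i|\le\epsilon,\quad |y_i-y'_i|\le\epsilon.$$
Apart from points of $\Delta$, the $(x_i,y_i)$ list the proper cornerpoints of
$\ell^*_1$, and the $(x'_i,y'_i)$ list those of $\ell^*_2$. By Cor.~\ref{repr},
some real number $S$ exceeds $m$, $m'$ and all the $y_i,y'_i$. Moreover,
$y_i-x_i$ and $y'_i-x'_i$ tend to $0$ if the sequence is infinite.

{\em The plateaux.} There is a continuous non-decreasing surjection
$c:[0,\infty)\to[m,\infty)$ taking each value $y_i$ on an interval of positive
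length. Indeed, set
$$G(t):=t-m+\sum_{i:\,y_i<t}2^{-i},\qquad c(s):=\sup\{t\ge m:G(t)\le s\}.$$
Since $G$ is strictly increasing, $c(G(t))=t$ for $t\ge m$. So the monotone
function $c$ is onto, and hence continuous. It equals $y_i$ on
$[G(y_i),G(y_i)+2^{-i}]$. Define $c'$ in the same way from $m'$ and the $y'_i$.
For $(s,t)\in\br^2$ put
\begin{eqnarray*}
\p_0(s,t)&:=&\min\big\{S,\ \max\{c(|s|),\ c'(|t|)-\epsilon\}\big\},\\
\s_0(s,t)&:=&\min\big\{S,\ \max\{c(|s|)-\epsilon,\ c'(|t|)\}\big\}.
\end{eqnarray*}
Both functions equal $S$ outside a bounded set, so they extend continuously to
$\sph$. They differ by at most $\epsilon$, and their minima, attained at the
origin, are $m$ and $m'$. Each of their non-empty lower level sets is a
(possibly degenerate) rectangle or the whole sphere, and so is connected.

The plateau $\{(s,t):c(|s|)=y_i,\ c'(|t|)=y'_i\}$ has non-empty interior. On it
$\p_0=y_i$ and $\s_0=y'_i$, because $|y_i-y'_i|\le\epsilon$. Any two plateaux
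are equal or disjoint, and each contains infinitely many disjoint closed disks.
So we can choose pairwise disjoint closed disks $B_i$, with $B_i$ in the $i$-th
plateau.

{\em The pits.} Let $\beta_i:\sph\to[0,1]$ equal $1$ at the center of $B_i$,
decrease linearly along the radii to $0$ on the boundary, and vanish outside
$B_i$. Define
$$\p:=\p_0-\sum_i(y_i-x_i)\beta_i,\qquad \s:=\s_0-\sum_i(y'_i-x'_i)\beta_i.$$
The supports are disjoint and the coefficients tend to $0$, so the sums
converge uniformly and $\p,\s$ are continuous. On $B_i$ we have
$$\p=(1-\beta_i)y_i+\beta_ix_i,\qquad \s=(1-\beta_i)y'_i+\beta_ix'_i.$$
Hence $\|\p-\s\|_\infty\le\epsilon$, and $m\le\p\le\p_0$ everywhere.

{\em The reduced size functions.} The set $\sph\langle\p\le y\rangle$ is empty
for $y<m$. For $y\ge m$ it is the disjoint union of the connected set
$\sph\langle\p_0\le y\rangle$ and of the sets
$E_i:=B_i\cap\sph\langle\p\le y\rangle$ with $x_i\le y<y_i$. Each such $E_i$ is
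a closed disk or a point in the interior of $B_i$, and so is open and closed in
$\sph\langle\p\le y\rangle$. These sets are therefore the components. The
minimum of $\p$ is $m$ on the first and $x_i$ on $E_i$. Thus, for $x<y$, the
number $\ell^*_{(\sph,\p)}(x,y)$ is $0$ if $x<m$, and otherwise it is
$$1+\#\{i:x_i\le x,\ y_i>y\}.$$
Points of $\Delta$ do not contribute to this count, so
$\ell^*_{(\sph,\p)}=\ell^*_1$ by Cor.~\ref{repr}~iii). Symmetrically,
$\ell^*_{(\sph,\s)}=\ell^*_2$. Finally, Th.~\ref{bound} gives
$$\epsilon\le d_{nat}\big((\sph,\p),(\sph,\s)\big)\le\|\p-\s\|_\infty
\le\epsilon,$$
so equality holds throughout.
\qed\end{pf}

\begin{rem}{\em
The sphere can be replaced by any compact connected manifold of dimension
$n\ge2$. Use the same formulas with $(s,t)\in\br\times\br^{n-1}$ in a chart
homeomorphic to $\br^n$, take balls for the $B_i$, and extend both functions by
the constant $S$.}
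\end{rem}

\section{Comparison with earlier results}

We first compare $d_{match}$ with the other possible lower bounds, which
completes the proof of (B).

\begin{thm}{\rm (Optimality)}\label{best}
Let $\Lambda$ be a distance between reduced size functions, or any real-valued
function of two reduced size functions. Suppose that
$$\Lambda(\rsfp,\rsfn)\le d_{nat}\big((\M,\p),(\N,\s)\big)$$
for all size pairs on homeomorphic spaces. Then $\Lambda\le d_{match}$.
\end{thm}

\begin{pf}
Given $\ell^*_1$ and $\ell^*_2$, apply the hypothesis to the size pairs of
Lemma~\ref{sphere}. The left side is $\Lambda(\ell^*_1,\ell^*_2)$ and the right
side is $d_{match}(\ell^*_1,\ell^*_2)$.
\qed\end{pf}

This last deduction is the one made in \cite{DFL}. It applies in particular to
the earlier bound of Donatini and Frosini \cite{DF}, in the form for reduced
size functions considered in \cite{DFL}.

We now compare the proofs. The proof of (A) in \cite{DFL} starts from several
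results on discontinuities and on representation, carried over from classical
size functions. It shows that multiplicities are locally constant, follows the
cornerpoints along a homotopy by a continuation argument, and combines two
injections through the Cantor--Bernstein theorem. All of this, including the
preliminary results, is replaced here by Lemma~\ref{two}, Lemma~\ref{sample}
and Prop.~\ref{moves}.

The proof in \cite{ST} takes the persistence algorithm and the invariance
properties of its output as known. It cuts a homotopy at every time when two
simplices exchange order, and adds up the estimates on the pieces. In
Prop.~\ref{moves} there are always exactly two steps, both given by formulas,
and ties need no attention. Also, \cite{ST} concerns finite complexes, so a
reduction such as Lemma~\ref{sample} would still be needed to reach (A).

The algebraic stability theorem of \cite{BL} yields (A) when applied to the
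vector spaces spanned by the components of the lower level sets. That route
uses the interval decomposition theorem, the matchings induced by monomorphisms
and epimorphisms, and an extension to modules whose transition maps have finite
rank. Our mixed model $(f,v)$ plays the part of the image module of \cite{BL},
but its multiset and both bijections are written down directly. The arguments
of \cite{Bj} and \cite{Moy} likewise work with interval decompositions and
linear algebra. These proofs, and that of \cite{ST}, cover homology in every
degree. Ours concerns only connected components, which is all that (A) and (B)
involve.

For (B), the construction in \cite{DFL} uses several families of piecewise
linear profiles on a rectangle, estimates their differences case by case, and
then extends them to the sphere. In Lemma~\ref{sphere} all pairs are treated by
one formula, and the estimate is a convex combination.

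\section{Conclusions}

The stability of the matching distance comes down to counting the same classes
in two ways, by their first elements and by their mergers. The first count
controls the ordinates of the cornerpoints and the second controls their
abscissas. The topology of the space is used only to define the merging levels
and to choose a finite sample. Together with the explicit functions of
Lemma~\ref{sphere}, this proves the theorem of d'Amico, Frosini and Landi in
its original generality.

\end{document}
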